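\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}
\newcommand{\Hyp}{\mathbf{Hyp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}_{\mathbf{G}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
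\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A Short Proof of the Horizontal Distribution Relation]{A Short Proof of the Horizontal Distribution Relation for Unitary Special Cycles at Split Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the horizontal distribution relation of Boumasmoud, Brooks and Jetchev for special cycles on Shimura varieties for $\bU(2,1)\times\bU(1,1)$ at a split place. For one general linear group the relation is a cancellation in pairs among the subspaces of a finite vector space, and a resultant carries it over to the product. The argument has integer coefficients and needs neither an enumeration of orbits nor $\mathbb U$-operators. The exact field of definition of the resulting cycle is read off from three vertices of the tree of $\PGL_2$.
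\end{abstract}

\maketitle

\section{Introduction}

\subsection{Special cycles on unitary Shimura varieties}
The diagonal cycles in the conjectures of Gan, Gross and Prasad \cite{GGP} are the analogues of Heegner points for unitary groups. To build an Euler system from them, one must show that the Hecke polynomial, evaluated at Frobenius and applied to an unramified cycle, produces a trace from a ramified extension. For $\bU(2,1)\times\bU(1,1)$, such a \emph{horizontal distribution relation} is due to Jetchev \cite{J} at inert places and to Boumasmoud, Brooks and Jetchev \cite{BBJ} at split places. This paper gives a short proof of the latter result, which is Theorem~\ref{thmC} below. Theorems~\ref{thmA} and~\ref{thmB} correspond to the two supporting theorems of \cite{BBJ} and are proved along the way. No result of \cite{BBJ} is used.

We first set up notation. Let $E/F$ be a CM extension and let $V=W\perp D$ be a Hermitian $E$-space. We assume that $V$ and $W$ have signatures $(2,1)$ and $(1,1)$ at one real place and are positive definite at the others. The group $\bH=\Res_{F/\Q}\bU(W)$, acting trivially on $D$, embeds diagonally in $\bG=\Res_{F/\Q}(\bU(V)\times\bU(W))$. Let $Y\subset X$ be the symmetric domains of $\bH$ and $\bG$. For a compact open subgroup $K\subset\bG(\Af)$ and $g\in\bG(\Af)$, the special cycle $\cZ_K(g)$ is the image of $gK\times Y$ in the threefold $\Sh_K(\bG,X)$. These cycles form a set $\cZ_K(\bG,\bH)$.

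Fix a finite place $\tau$ of $F$ that splits in $E$, and a place $w$ of $\overline E$ above it. Let $\cO$ be the ring of integers of $F_\tau=E_w$, with uniformizer $\varpi$ and residue field $\F_q$. Put $U_0=\cO^\times$ and $U_c=1+\varpi^c\cO$ for $c\geq1$. The factors of $\bG(\Af)$ and $\bH(\Af)$ at $\tau$ are
\[
G_\tau=\GL(V_w)\times\GL(W_w)\qquad\text{and}\qquad H_\tau=\GL(W_w).
\]
We assume that $K=K_\tau\times K^{\tau}$, where $K_\tau$ is the stabilizer of a fixed pair of lattices. Thus $G_\tau/K_\tau$ is identified with $\Hyp=\Hyp_V\times\Hyp_W$, where $\Hyp_V$ and $\Hyp_W$ are the sets of $\cO$-lattices in $V_w$ and $W_w$.

\subsection{Local conductor formula}
A pair $x=(M,N)\in\Hyp$ gives three lattices in $W_w$: the intersection $A=M\cap W_w$, the projection $B$ of $M$ along $D_w$, and $N$. Their homothety classes span a tripod in the tree of $\PGL(W_w)$, whose three legs may have length zero. Let $c(x)$ be the length of the shortest leg.

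\begin{thmx}\label{thmA}
For every $x\in\Hyp$, one has $\det\Stab_{H_\tau}(x)=U_{c(x)}$.
\end{thmx}

We call $c(x)$ the \emph{local conductor} of $x$. It is invariant under $H_\tau$ and under the center of $G_\tau$. The theorem corrects the formula printed in \cite{BBJ}; see Remark~\ref{rem:A}.

\subsection{Hecke polynomial}
Let $\cH=\cH(G_\tau,K_\tau)$ be the spherical Hecke algebra over $\Z$. It is commutative, and its action on $\Z[\Hyp]$ commutes with $G_\tau$. Let $T_i\in\cH$ be the operator that replaces $M\in\Hyp_V$ by the formal sum of the lattices $M'$ with $M\subset M'\subset\varpi^{-1}M$ and $\len(M'/M)=i$. Let $S_i$ be the same operator on $\Hyp_W$, and put
\[
P(z)=z^3-T_1z^2+qT_2z-q^3T_3,\qquad Q(z)=z^2-S_1z+qS_2 .
\]
The Hecke polynomial $H_w(z)$ of Blasius and Rogawski \cite{BR}, normalized as in \cite[\S4.3]{BBJ}, is defined by its Satake transform
\begin{equation}\label{eq:def}
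\prod_{i=1}^3\prod_{j=1}^2\bigl(z-q^{3/2}x_i^{-1}y_j^{-1}\bigr).
\end{equation}
Here $x_i$ and $y_j$ stand for the diagonal matrices of $\GL_3$ and $\GL_2$ with $\varpi$ in position $i$, respectively $j$, and $1$ elsewhere on the diagonal.

\begin{thmx}\label{thmB}
The polynomial $H_w(z)$ is the resultant of $Q(t)$ and $t^3P(z/t)$ with respect to $t$. In particular, it belongs to $\cH[z]$.
\end{thmx}

\subsection{Horizontal distribution relation}
Let $\xi_0=\cZ_K(g_0)$, where the pair attached to $(g_0)_\tau$ has the form
\[
x_0=(L_V,L_W),\qquad L_V=L_W\oplus L_D,
\]
for lattices $L_W\subset W_w$ and $L_D\subset D_w$. Every cycle with invariants $(0,0,0,0,0)$ in the sense of \cite{BBJ} is of this kind. For $\xi\in\Z[\cZ_K(\bG,\bH)]$, let $E(\xi)$ be the field generated by the fields of definition of the components of $\xi$.

The field $E(\xi_0)$ is the class field of a group $U_0\times U^\tau$ of norm one id\`eles, specified in Section~\ref{subsec:fields}. Let $E_0(\tau^c)$ be the class field of $U_c\times U^\tau$, so that $E_0(1)=E(\xi_0)$. The extension $E_0(\tau)/E_0(1)$ is totally ramified at $w$, and its Galois group is a quotient of $U_0/U_1$. Write $\Tr_{1,0}$ for the sum of the Galois conjugates under the $q-1$ elements of $U_0/U_1$, and $\Fr_w$ for the geometric Frobenius.

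\begin{thmx}\label{thmC}
There is a cycle $\xi\in\Z[\cZ_K(\bG,\bH)]$ with $E(\xi)=E_0(\tau)$ such that
\[
H_w(\Fr_w)\,\xi_0=\Tr_{E_0(\tau)_w/E_0(1)_w}\xi .
\]
The same statement holds with $\Tr_{1,0}$ in place of the field trace.
\end{thmx}

In \cite{BBJ} the level away from $\tau$ is suppressed, and the completion at $w$ of the field of definition of a cycle of local conductor $c$ is identified with $E(\tau^c)_w$ (see \S1.2 and \S6.3 there). The field $E(\tau^c)$ is our $E_0(\tau^c)$ when $U^\tau$ is the group of all $\overline s/s$ with $s$ a unit id\`ele away from $\tau$. With that identification, Theorem~\ref{thmC} gives \cite[Thm.~C]{BBJ} word for word. We keep $U^\tau$ in the notation, as \cite{J} does, because for small $K^\tau$ the cycle $\xi_0$ itself need not be defined over $E(1)_w$. The version with $\Tr_{1,0}$ is the one treated in \cite[\S6]{BBJ}.

\subsubsection{Comparison with earlier proofs}
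The proof in \cite{BBJ} classifies the $H_\tau$-orbits on $\Hyp$, tabulates the Hecke action on orbits, and expands the left-hand side into sixteen terms whose coefficients turn out to be divisible by $q-1$. Boumasmoud \cite{B1} later treated all ranks. He combines congruences for the powers of a $\mathbb U$-operator with his \emph{seed relation} \cite{B2}, the theorem that this operator is a root of the Hecke polynomial. The shortest version of that argument known to us is Zhao's \cite[\S3.1]{Z}, where the congruences come from a free action of $\F_q^\times$. Both proofs take the seed relation as input. Their main statements invert $q$, and they do not assert that the components of $\xi$ generate the expected field. Analogous relations for cohomology classes were proved by Lai and Skinner \cite{LS} with zeta integrals, and by Cai, Fan and Lai \cite{CFL} with the relative Satake isomorphism.

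We use the same group $\F_q^\times$ as Zhao, but let it act directly on the lattices that occur in $P$ and $Q$. The free orbits give a trace and the fixed lattices cancel in pairs, so the $\mathbb U$-operator and the seed relation are no longer needed. Reducing a Hecke operator to fixed points is an idea from Smith theory; see Treumann and Venkatesh \cite{TV}. The passage from the two factors to their product has a precedent in the treatment of the congruence relation in \cite{J}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the Galois and Hecke actions on special cycles. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{sec:tree} and~\ref{sec:hecke}. The main argument, in Section~\ref{sec:local}, establishes the distribution relation on lattices, and Section~\ref{sec:global} transfers it to cycles. Lemma~\ref{lem:field}, Section~\ref{sec:tree} and Lemma~\ref{lem:support} serve only to determine the field $E(\xi)$.

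\section{Preliminaries}\label{sec:prelim}

\subsection{Galois and Hecke actions on special cycles}
Let $\bT^1=\Res_{F/\Q}\bU(1)$, so that the center of $\bG$ is $\bZ=\bT^1\times\bT^1$ and $\det\colon\bH(\Af)\to\bT^1(\Af)$ is surjective. We let the Artin map send uniformizers to geometric Frobenius elements. Through $s\mapsto\overline s/s$, it identifies $\bT^1(\Af)/\bT^1(\Q)$ with the Galois group of an abelian extension of $E$ over which all special cycles are defined. The \emph{class field} of a subgroup of $\bT^1(\Af)$ is its fixed field in this extension. We identify $\bU(1)(F_\tau)$ with $F_\tau^\times$ by taking the $w$-component. Then inertia at $w$ is the image of $U_0$, and $\Fr_w$ is represented by $\varpi^{-1}$.

Our global input is the same as that of \cite{BBJ}, namely the parametrization of special cycles and Shimura's reciprocity law (\cite[Lem.~2.3, 2.5]{J}; see also \cite[\S1.3.1]{B1}). For $g,g'\in\bG(\Af)$ and $h\in\bH(\Af)$,
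\begin{gather}
\cZ_K(g)=\cZ_K(g')\iff g'\in\bH(\Q)\bZ(\Q)\,gK,\label{eq:param}\\
\det(h)\cdot\cZ_K(g)=\cZ_K(hg).\label{eq:rec}
\end{gather}

A double coset $\bigsqcup_\alpha g_\alpha K_\tau$ acts on $\Z[\Hyp]$ by $gK_\tau\mapsto\sum_\alpha gg_\alpha K_\tau$, and on cycles by $\cZ_K(g)\mapsto\sum_\alpha\cZ_K(gg_\alpha)$. This is the Hecke action used in \cite{BBJ} and \cite{Z}; Shah \cite{Shah} explains how it differs from the action by correspondences. The map
\[
\Phi\colon\Z[\Hyp]\longrightarrow\Z[\cZ_K(\bG,\bH)],\qquad g_\tau K_\tau\longmapsto\cZ_K(g_\tau g_0^\tau),
\]
is therefore $\cH$-linear, and $\Phi(x_0)=\xi_0$. By \eqref{eq:rec},
\begin{equation}\label{eq:equiv}
\Phi(hx)=\det(h)\cdot\Phi(x)\qquad(h\in H_\tau).
\end{equation}

\subsection{Fields of definition}\label{subsec:fields}
Multiplying $K$ by the finite torsion subgroup of $\bZ(\Q)$ changes neither $K_\tau$, nor the Shimura variety, nor the cycles. We may thus assume that $K$ contains this subgroup. Define
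\[
U^\tau=\det\bigl(\bH(\Af^\tau)\cap g_0Kg_0^{-1}\bigr),
\]
where $\bH(\Af^\tau)$ consists of the elements of $\bH(\Af)$ with trivial component at $\tau$.

\begin{lem}\label{lem:field}
For $x\in\Hyp$, the field of definition of $\Phi(x)$ is the class field of $\det\Stab_{H_\tau}(x)\times U^\tau$.
\end{lem}

\begin{proof}
Write $x=g_\tau K_\tau$ and $g=g_\tau g_0^\tau$. The group in question is $\det(\bH(\Af)\cap gKg^{-1})$, and it fixes $\cZ_K(g)$ by \eqref{eq:rec}. Conversely, suppose that $\det(h)$ fixes $\cZ_K(g)$. By \eqref{eq:param}, we have $z\gamma h\in gKg^{-1}$ for some $z\in\bZ(\Q)$ and $\gamma\in\bH(\Q)$. Since $\bZ\times\bH$ is a closed subgroup of $\bG$, the element $z$ lies in a compact subgroup of $\bZ(\Af)$. Its two coordinates then have absolute value $1$ at all places of $E$, so they are roots of unity and $z\in K$. Hence $\gamma h\in gKg^{-1}$, and $\det(\gamma h)$ defines the same Galois element as $\det(h)$.
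\end{proof}

\section{The Action of $H_\tau$ on Pairs of Lattices}\label{sec:tree}

In Sections~\ref{sec:tree}--\ref{sec:local} we write $V,W,D$ for $V_w,W_w,D_w$. We fix a basis $e_1,e_2$ of $L_W$ and a generator $e_3$ of $L_D$. Angle brackets denote $\cO$-spans.

We use two elementary facts about the tree \cite[II.1.1]{Serre}. First, if $\Lambda'\subset\Lambda$ are lattices in $W$, then $\dist([\Lambda],[\Lambda'])\leq\len(\Lambda/\Lambda')$, with equality if the quotient is cyclic. Second, the vertices at distance $m$ from $[\Lambda]$ are the classes $[\cO f+\varpi^m\Lambda]$ with $f\in\Lambda$ primitive, and the first edge towards such a vertex corresponds to the line spanned by $f$ in $\Lambda/\varpi\Lambda$.

For a pair $(M,N)$, let $A\subset B$ be as in the introduction. The module $B/A$ is cyclic, because it is a quotient of the rank one lattice $M/A\subset V/W$.

\subsection{Proof of Theorem~\ref{thmA}}
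Write $h\in H_\tau$ as $1+y$. The endomorphism $y$ kills $D$ and has image in $W$, so $yM\subset M$ is equivalent to $yB\subset A$. Hence $h$ fixes $(M,N)$ if and only if
\[
\det(1+y)\in\cO^\times,\qquad yB\subset A,\qquad yN\subset N.
\]
Let $[\Lambda]$ be the center of the tripod. Let $a,b,n$ be the lengths of the legs ending at $[A],[B],[N]$, and let $c=\min\{a,b,n\}$. Then
\[
[A]=[\cO f_1+\varpi^a\Lambda],\qquad[B]=[\cO f_2+\varpi^b\Lambda],\qquad[N]=[\cO f_3+\varpi^n\Lambda],
\]
where $f_1,f_2,f_3$ span distinct lines in $\Lambda/\varpi\Lambda$. (For a leg of length zero, choose any unused line; there are $q+1\geq3$ lines.) After rescaling we may assume that $f_3=f_1+f_2$ and $A=\langle f_1,\varpi^af_2\rangle$. As $B/A$ is cyclic, $B=\langle f_1,\varpi^{-b}f_2\rangle$. For $y=\left(\begin{smallmatrix}y_{11}&y_{12}\\y_{21}&y_{22}\end{smallmatrix}\right)$ in the basis $f_1,f_2$, the two inclusions now say that
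\[
y\in\begin{pmatrix}\cO&\varpi^b\cO\\ \varpi^a\cO&\varpi^{a+b}\cO\end{pmatrix}
\qquad\text{and}\qquad
y_{11}+y_{12}\equiv y_{21}+y_{22}\pmod{\varpi^n}.
\]
They force $y\equiv0\pmod{\varpi^c}$, so every element of the stabilizer has determinant in $U_c$. Conversely, any $1+t\in U_c$ is attained by
\[
y=\begin{pmatrix}t&0\\t&0\end{pmatrix},\qquad\begin{pmatrix}t&-t\\0&0\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}t&0\\0&0\end{pmatrix},
\]
according as $c=a$, $b$ or $n$.\qed

\begin{rem}\label{rem:A}
The formula in \cite[Thm.~A]{BBJ} omits one of the three legs. For example, it assigns conductor $1$ to the pair $(\langle e_1,e_2,\varpi^{-1}e_1+e_3\rangle,\langle\varpi^2e_1,e_2\rangle)$, whose invariants there are $(0,0,2,1,0)$. This pair is fixed by $\diag(1,u)$ for every unit $u$.
\end{rem}

\subsection{Pairs close to $x_0$}

\begin{lem}\label{lem:near}
Let $(M,N)\in\Hyp$ satisfy $\varpi^jL_V\subset M\subset L_V$. If $j=1$, then $c(M,N)=0$. If $j=2$, then $c(M,N)\leq\dist([L_W],[N])$.
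\end{lem}

\begin{proof}
We have $\varpi^jL_W\subset A\subset B\subset L_W$, so the cyclic module $B/A$ has length at most $j$. This length is $\dist([A],[B])$. If it is at most $1$, then one of the legs has length zero. Otherwise it equals $j=2$, and
\[
\dist([A],[L_W])+\dist([L_W],[B])\leq\len(A/\varpi^2L_W)+\len(L_W/B)=2.
\]
Thus $[L_W]$ lies on the segment from $[A]$ to $[B]$. The third leg is the shortest path from this segment to $[N]$, which gives the bound.
\end{proof}

\section{The Hecke Polynomial as a Resultant}\label{sec:hecke}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $\GL_n$, the Satake transform of $T_i$ is $q^{i(n-i)/2}$ times the $i$-th elementary symmetric function of $x_1^{-1},\dots,x_n^{-1}$. This is classical \cite[\S3]{Gross}, and we recall the reason. For a set $I$ of $i$ indices, put $t_I=\prod_{j\in I}x_j^{-1}$, and let $m$ be the number of pairs $j<j'$ with $j\notin I$ and $j'\in I$. The lattices of $T_i(\cO^n)$ in the upper unipotent orbit of $t_I\cO^n$ form a Schubert cell with $q^m$ elements. The modulus character takes the value $q^{i(n-i)-2m}$ at $t_I$. The coefficient of $t_I$ is the first number times the square root of the second.

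It follows that $P$ and $Q$ have Satake transforms $\prod_i(z-\alpha_i)$ and $\prod_j(z-\beta_j)$, where $\alpha_i=qx_i^{-1}$ and $\beta_j=q^{1/2}y_j^{-1}$. The product \eqref{eq:def} is therefore
\[
\prod_{i,j}(z-\alpha_i\beta_j)=\prod_j\beta_j^3P(z/\beta_j),
\]
which is the stated resultant.
\end{proof}

Multiplying out, with $\beta_1+\beta_2=S_1$ and $\beta_1\beta_2=qS_2$, gives\footnote{This agrees with the expansion of \eqref{eq:def} in \cite[\S4.3]{BBJ}. In the final formula of \cite[\S4]{BBJ}, two signs in the coefficient of $z^3$ are misprinted.}
\begin{equation}\label{eq:expand}
\begin{split}
H_w(z)={}&z^6-T_1S_1z^5+q\,(T_2S_1^2+T_1^2S_2-2qT_2S_2)\,z^4\\
&-q^2(T_1T_2S_1S_2+qT_3S_1^3-3q^2T_3S_1S_2)\,z^3\\
&+q^4(T_2^2S_2^2+T_1T_3S_1^2S_2-2qT_1T_3S_2^2)\,z^2\\
&-q^6T_2T_3S_1S_2^2\,z+q^9T_3^2S_2^3 .
\end{split}
\end{equation}

\section{Distribution Relations on Lattices}\label{sec:local}

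For $a\in F_\tau^\times$, let $\mu(a)\in H_\tau$ multiply $e_1$ by $a$ and fix the other basis vectors. Put
\[
\phi=\mu(\varpi^{-1}),\qquad\Delta=\{\mu(\zeta):\zeta^{q-1}=1\},\qquad\Tr_\Delta=\sum_{\delta\in\Delta}\delta .
\]
The group $\Delta$ has order $q-1$, commutes with $\phi$, and fixes $L_V$ and $L_W$. We write $(M)$ for a lattice $M$ viewed as a term of a formal sum.

\begin{thm}\label{thm:local}
One has $H_w(\phi)x_0\in\Tr_\Delta\Z[\Hyp]$.
\end{thm}

\subsection{The relation for one factor}

\begin{lem}\label{lem:one}
One has $P(\phi)(L_V)\in\Tr_\Delta\Z[\Hyp_V]$ and $Q(\phi)(L_W)\in\Tr_\Delta\Z[\Hyp_W]$.
\end{lem}

\begin{proof}
Let $L=L_V$ and $n=3$; the proof for $L_W$ is the same with $n=2$. We must show that $\sum_i(-1)^iq^{i(i-1)/2}\phi^{n-i}T_i(L)$ is a trace. Each $\phi^{n-i}T_i(L)$ is $\Delta$-invariant, so its trace is $q-1$ times itself. We may therefore drop the powers of $q$, which leaves
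\[
\sum_{L\subset M\subset\varpi^{-1}L}(-1)^{\ell(M)}\bigl(\phi^{\,n-\ell(M)}M\bigr),\qquad\ell(M)=\len(M/L).
\]
Call $M$ \emph{adapted} if it is stable under the projector $p=\diag(1,0,\dots,0)$. For $\mu(\zeta)\in\Delta$ we have $\mu(\zeta)=1+(\zeta-1)p$, and $\zeta-1$ is a unit unless $\zeta=1$. So $\Delta$ fixes the adapted lattices and permutes the others freely. As it preserves $\ell$ and commutes with $\phi$, the lattices that are not adapted contribute a trace.

The adapted lattices in the sum come in pairs
\[
M=\cO e_1\oplus M',\qquad\phi M=\varpi^{-1}\cO e_1\oplus M',\qquad M'\subset\ker p.
\]
Since $\ell(\phi M)=\ell(M)+1$, the two terms of each pair cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Let $\phi_V$ and $\phi_W$ denote $\phi$ acting on the first and on the second factor of $\Z[\Hyp]=\Z[\Hyp_V]\otimes\Z[\Hyp_W]$, so that $\phi=\phi_V\phi_W$. Together with $\cH$ they generate a commutative ring $R$ of operators commuting with $\Delta$. Hence
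\[
J=\{r\in R: rx_0\in\Tr_\Delta\Z[\Hyp]\}
\]
is an ideal. As $\Delta$ fixes $L_W$, we have $(\Tr_\Delta\eta)\otimes(L_W)=\Tr_\Delta(\eta\otimes(L_W))$ for all $\eta\in\Z[\Hyp_V]$. Lemma~\ref{lem:one} thus gives $P(\phi_V)\in J$, and likewise $Q(\phi_W)\in J$.

The resultant of two polynomials lies in the ideal that they generate \cite[IV, \S8]{Lang}. By Theorem~\ref{thmB}, $H_w(z)$ is therefore an $\cH[z,t]$-linear combination of $Q(t)$ and $t^3P(z/t)$. The substitution $z=\phi_V\phi_W$, $t=\phi_W$ turns these into $Q(\phi_W)$ and $\phi_W^3P(\phi_V)$. Hence $H_w(\phi)\in J$.\qed

\begin{rem}
The proofs of Theorems~\ref{thmB} and~\ref{thm:local} do not depend on the dimensions. They apply to $\GL_n\subset\GL_{n+1}\times\GL_n$ for every $n\geq 1$, with $q^{n-1/2}$ in place of $q^{3/2}$ in \eqref{eq:def}.
\end{rem}

\subsection{Conductors in the support}

\begin{lem}\label{lem:support}
Every pair in the support of $H_w(\phi)x_0$ has local conductor $0$ or $1$. Pairs of conductor $1$ occur, and all of them have negative coefficients.
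\end{lem}

\begin{proof}
The element $\phi\in H_\tau$ and the homotheties $T_3$, $S_2$ preserve conductors, so we may disregard them. Each monomial in \eqref{eq:expand} then has degree at most one in $T_1,T_2$, or is one of $T_1^2$, $T_2^2$, $T_1T_2S_1$. A monomial of degree at most $j$ in $T_1,T_2$ produces lattices that lie, up to homothety, between $\varpi^jL_V$ and $L_V$. By Lemma~\ref{lem:near}, all pairs that arise have conductor $0$, except those coming from the single term
\[
-q^2\phi^3\,T_1T_2S_1S_2\,x_0,
\]
which have conductor at most $1$. The sum $T_1T_2S_1S_2x_0$ has nonnegative coefficients, and it contains the pair
\[
M=\langle e_1,\varpi^{-1}e_2,\varpi^{-2}(e_1+e_3)\rangle,\qquad N=\langle\varpi^{-1}e_2,\varpi^{-2}(e_1+e_2)\rangle.
\]
For this pair $A=\langle e_1,\varpi^{-1}e_2\rangle$ and $B=\langle\varpi^{-2}e_1,\varpi^{-1}e_2\rangle$. Thus $[A],[B],[N]$ are the neighbors of $[L_W]$ in the three directions $e_2$, $e_1$, $e_1+e_2$, and $c(M,N)=1$.
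\end{proof}

\section{Distribution Relations on Special Cycles}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $\theta=H_w(\phi)x_0$, and write $\theta=\Tr_\Delta\eta$ by Theorem~\ref{thm:local}. Discarding the part of $\eta$ on each $\Delta$-orbit where $\theta$ vanishes, we may assume that $\Supp\eta\subset\Supp\theta$. Let $\xi'=\Phi(\eta)$.

By Lemma~\ref{lem:field} and Theorem~\ref{thmA}, the field of definition of $\Phi(x)$ is $E_0(\tau^{c(x)})$. Lemma~\ref{lem:support} then gives $E(\xi')\subset E_0(\tau)$. Now $\det\phi=\varpi^{-1}$ represents $\Fr_w$, and $\det$ maps $\Delta$ bijectively onto $U_0/U_1$. By \eqref{eq:equiv} and the $\cH$-linearity of $\Phi$,
\begin{equation}\label{eq:final}
H_w(\Fr_w)\,\xi_0=\Phi(\theta)=\Phi(\Tr_\Delta\eta)=\Tr_{1,0}\xi' .
\end{equation}

By \eqref{eq:param}, two pairs with the same image under $\Phi$ have the same conductor. The pairs of conductor $1$ in $\theta$ all carry the same sign, so their images cannot cancel. Hence $\Phi(\theta)$ has a component whose field of definition is $E_0(\tau)$. By \eqref{eq:final}, some Galois conjugate of it is a component of $\xi'$. Therefore $E(\xi')=E_0(\tau)$, which proves the statement for $\Tr_{1,0}$.

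Finally, let $\kappa$ be the order of the kernel of the surjection
\[
U_0/U_1\longrightarrow\Gal(E_0(\tau)/E_0(1))=\Gal(E_0(\tau)_w/E_0(1)_w).
\]
Then $\Tr_{1,0}\xi'=\Tr_{E_0(\tau)_w/E_0(1)_w}(\kappa\xi')$, so $\xi=\kappa\xi'$ has the required properties.
\end{proof}

\end{document}
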